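\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\oP}{o_{\mathbf{P}}}
\newcommand{\OP}{O_{\mathbf{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A Short Proof of the Chi-Square Limit for Penalized Sieve GEL\\ in Nonparametric Quantile IV Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the chi-square limit, due to Chen, Pouzo and Powell, of the penalized sieve generalized empirical likelihood (GEL) ratio for a weighted average derivative of a nonparametric quantile IV regression. We shift the parameter and the Lagrange multiplier together. Up to a negligible error, the change in the GEL objective involves neither the multiplier nor the unknown function, so neither optimization has to be solved. Three choices of the shift give the chi-square limit and the asymptotic normality of the estimator, whether or not the functional is root-$n$ estimable. The argument also yields a bias condition that is necessary and sufficient for the limit. Two examples show that the undersmoothing and interiority conditions of the original statement must be amended.

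\medskip
\noindent\emph{JEL Classification:} C12; C14

\medskip
\noindent\emph{Keywords:} Generalized empirical likelihood; Nonparametric quantile instrumental variables; Irregular functionals; Wilks' theorem; Undersmoothing.
\end{abstract}

\section{Introduction}

The quantile regression of \citet{KB} was extended to unknown functions of endogenous regressors by \citet{CH} and \citet{CIN}. The resulting Nonparametric Quantile Instrumental Variables (NPQIV) model is ill-posed, and even a Weighted Average Derivative (WAD) of the unknown function may fail to be root-$n$ estimable. \citet{CPP}, hereafter CPP, estimate the WAD by penalized sieve Generalized Empirical Likelihood (GEL). Their main result, Theorem 6.1, says that the associated Quasi Likelihood Ratio (QLR) statistic has a $\chi^2_1$ limit in the regular and the irregular case alike.\footnote{All numbering attributed to CPP is that of arXiv:1902.10100.}

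CPP's proof bounds the optimal Lagrange multiplier and that of an approximating problem, and reduces the criterion to a quadratic form with a fixed weighting matrix. It then derives a linear representation of the estimator and bounds the statistic from both sides. This takes their Lemmas 6.1, 6.2, D.1--D.3 and F.1--F.8, as well as several supplementary lemmas. We know of no other proof for this estimator.

In this paper we use one lemma of moment estimates and one identity. If the parameter is moved along the Riesz representer of the WAD, and the multiplier is moved by a matching amount, then the GEL objective changes by approximately $2tT(\theta)+t^2$. Here $t$ is the size of the move and $T(\theta)$ depends on the parameter only through the WAD. The multiplier has cancelled, so the identity survives the supremum over it. The theorem follows by substituting three values of $t$. We never compute an optimal multiplier or the value of the inner problem. A single third-moment bound handles the domain of the objective, its Taylor remainder, the sample second moment matrix and the central limit theorem.

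The theorem cannot be proved exactly as CPP print it, even after restoring a missing factor $n$. Their undersmoothing condition is too weak when the WAD is irregular, and their interiority condition needs the margin that their proof uses. Proposition \ref{prop:ex} gives a counterexample for each point. We include the margin, and we replace the undersmoothing condition by one that is necessary as well as sufficient. We also state as hypotheses two uniform bounds that CPP attribute to their Assumption 2. Remark \ref{rem:compare} collects these differences.

Several ingredients are standard. Comparing each of the two estimators with a perturbation of the other is the method of \citet{MV}. \citet{CP15} apply it along a sieve Riesz representer to irregular functionals, and CPP follow them. The use of concavity to confine the multiplier to a ball is taken from \citet{DIN} and \citet{NS}. Quadratic expansions of the dual objective are developed by \citet{HMV} for many moments and by \citet{PS} for non-smooth ones. The joint shift amounts to completing a square, but we have not seen it used in place of solving the inner problem.

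Sections \ref{sec:model} and \ref{sec:est} recall the model and the estimator. Section \ref{sec:ADT} contains the theorem and the two lemmas, and Section \ref{sec:concl} concludes. The whole proof is in Appendices \ref{app:thm} and \ref{app:lem}. Appendix \ref{app:ex} constructs the counterexamples and plays no part in the proof.

\section{Preliminaries and Notation}\label{sec:model}

We observe i.i.d.\ copies $Z_1,\dots,Z_n$ of $Z\equiv(Y,W,X)\in\mathbb{R}^3$, which has law $\mathbf{P}$ and density $\mathbf{p}$.

\textbf{Notation.} The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $e_{\min}$ denotes the smallest eigenvalue. We write $E_n$ for the sample mean and $\mathbb{G}_n\equiv\sqrt n(E_n-E)$. The relation $x\precsim y$ means $x\le Cy$ with $C$ independent of $n$, and $x\asymp y$ means $x\precsim y\precsim x$. ``Wpa1'' abbreviates ``with probability approaching one'', in outer probability if necessary. Limits are taken along given sequences $J=J_n$ and $K=K_n$, and dependence on $n$ is usually suppressed.

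\subsection{The model and its WAD}

Let $\mathbb{H}$ be the Sobolev space of functions with $h,h'\in L^2(Leb)$, let $\mathcal{H}\subseteq\mathbb{H}$, and let $\Theta$ be a bounded interval with non-empty interior. Given $\tau\in(0,1)$ and a bounded weight function $\mu$, the true parameter $\alpha_0\equiv(\theta_0,h_0)\in\Theta\times\mathcal{H}$ satisfies
\[
E[1\{Y\le h_0(W)\}-\tau\mid X]=0,\qquad \theta_0=E[\mu(W)h_0'(W)].
\]
For $\alpha=(\theta,h)$, the two residuals are
\[
\rho_1(Z,\alpha)\equiv\theta-\mu(W)h'(W),\qquad \rho_2(Z,\alpha)\equiv1\{Y\le h(W)\}-\tau .
\]
Distances are measured by $\|\alpha\|\equiv|\theta|+\|h\|$, where $\|h\|$ is any norm with $\|h\|_{L^2(Leb)}\precsim\|h\|$, as in CPP's Assumption 8(iii).

\begin{assumption}\label{ass:pdf}
The functions $\mathbf{p}_{Y|WX}$, $\partial_y\mathbf{p}_{Y|WX}$ and $\mathbf{p}_{W|X}$ are bounded.
\end{assumption}

The first two bounds are in CPP's Assumption 2(i). The third is not listed there, but CPP invoke it under that heading in the proof of their Lemma 6.1. It follows from the listed conditions when $Z$ has compact support.

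\section{The Penalized Sieve GEL Estimator}\label{sec:est}

Let $q\equiv(q_1,\dots,q_J)^T$ be a vector of instrument functions, and let $b_r\equiv(E|q(X)|^r)^{1/r}$. Define
\[
g(Z,\alpha)\equiv\begin{pmatrix}\rho_1(Z,\alpha)\\ \rho_2(Z,\alpha)q(X)\end{pmatrix},\qquad
m(\alpha)\equiv E[g(Z,\alpha)],\qquad H(\alpha)\equiv E[g(Z,\alpha)g(Z,\alpha)^T],
\]
and let $\hat H(\alpha)$ be the sample analog of $H(\alpha)$. The sieve is $\cA_K\equiv\Theta\times\mathcal{H}_K$, where $\mathcal{H}_K$ lies in the span of $\varphi\equiv(\varphi_1,\dots,\varphi_K)^T$.

The GEL function $s$ is concave on an open interval $\mathcal{S}\ni0$, has a Lipschitz second derivative there, and satisfies $s'(0)=s''(0)=-1$. We set $s=-\infty$ outside $\mathcal{S}$. Given a penalty $Pen\ge0$ and a weight $\gamma_K>0$, the criterion is
\[
\cC(\alpha)\equiv2n\Big\{\sup_{\lambda\in\mathbb{R}^{J+1}}E_n\big[s(\lambda^Tg(Z,\alpha))-s(0)\big]+\gamma_KPen(\alpha)\Big\}.
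\]
The QLR statistic at the true null is
\[
LR_n\equiv\inf_{\alpha\in\cA_K:\,\theta=\theta_0}\cC(\alpha)-\inf_{\alpha\in\cA_K}\cC(\alpha).
\]
The restricted estimator $\tilde\alpha=(\theta_0,\tilde h)$ and the unrestricted estimator $\hat\alpha=(\hat\theta,\hat h)$ attain these two infima, either exactly or up to $\oP(1)$.\footnote{CPP's displays omit the factor $n$ from the statistic and the penalty from the restricted estimator. We also correct two misprints below: the first entry of the derivative $G$, and the sign of the linear representation in their Theorem 6.2.}

\begin{assumption}\label{ass:reg}
(i) $E[q(X)q(X)^T]=I$; (ii) $E[\zeta(W)^2+\zeta'(W)^2]\precsim|a|^2$ for all $\zeta=a^T\varphi$; (iii) $\sup_w|\mu(w)h'(w)|\precsim1+Pen(\alpha)$ on $\cA_K$.
\end{assumption}

All three parts follow from CPP's Assumption 3.

As in CPP, the effective sieve is $\bar\cA\equiv\{\alpha\in\cA_K:Pen(\alpha)\le\mho\}$, and the pseudo-true value $\alpha_*=(\theta_*,h_*)$ minimizes $Q(\alpha)\equiv m(\alpha)^TH(\alpha_0)^{-1}m(\alpha)$ over $\bar\cA$. They take
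\[
\mho\equiv l_n\gamma_K^{-1}\Big\{n^{-1}\big(\textstyle\sup_\Theta|\theta|+\|\mu(\Pi_Kh_0)'\|^2_{L^2(\mathbf{P})}+J\big)+|m(\Pi_K\alpha_0)|^2+\gamma_KPen(\Pi_K\alpha_0)\Big\},
\]
where $l_n\to\infty$ slowly and $\Pi_K\alpha_0\in\cA_K$ converges to $\alpha_0$. Our proof only uses that $\mho$ and $\alpha_*\in\bar\cA$ are non-random.

\section{Asymptotic Distribution Theory}\label{sec:ADT}

\subsection{The Riesz representer of the WAD}

Let $H\equiv H(\alpha_*)$ and $A\equiv E[\mathbf{p}_{Y|WX}(h_*(W)\mid W,X)\,q(X)\varphi(W)^T]$. The derivative of $m$ at $\alpha_*$ in the direction $(\theta,\zeta)$, with $\zeta=a^T\varphi$, is
\[
G[(\theta,\zeta)]\equiv\begin{pmatrix}\theta-E[\mu(W)\zeta'(W)]\\ Aa\end{pmatrix}.
\]

\begin{assumption}\label{ass:rank}
(i) $e_{\min}(H)\succsim1$; (ii) $A$ has rank $K$.
\end{assumption}

Part (ii) is in CPP's Assumption 12(iv). Part (i) says that the two residuals do not become collinear. CPP draw it from their Assumption 2 by treating $\alpha_*$ as close to $\alpha_0$ and non-collinearity as uniform. Neither premise appears in their theorem, so we make the requirement explicit. It holds if $Var(\mu(W)h_*'(W))$ and $E[Var(\rho_2(Z,\alpha_*)\mid W,X)\mid X]$ are bounded away from zero. Indeed, for $\lambda=(\lambda_1,\lambda_2)\in\mathbb{R}\times\mathbb{R}^J$, conditioning on $(W,X)$ then gives $\lambda^TH\lambda\succsim|\lambda_2|^2$, and the triangle inequality gives $|\lambda_1|\precsim(\lambda^TH\lambda)^{1/2}+|\lambda_2|$.

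We standardize the moments and their derivative:
\[
\psi(Z,\alpha)\equiv H^{-1/2}g(Z,\alpha),\qquad D\equiv H^{-1/2}G .
\]
By Assumption \ref{ass:rank}, $D$ is injective on the span of $\cA_K$, so CPP's weak norm $\|\alpha\|_w\equiv|D[\alpha]|$ is a Euclidean norm there. Let $v$ be the Riesz representer of $\alpha\mapsto\theta$ in this space, and put $\sigma\equiv\|v\|_w$, $u\equiv v/\sigma$ and $e\equiv D[u]$. Then
\begin{equation}\label{eq:riesz}
|e|=1,\qquad e^TD[\alpha]=\theta/\sigma .
\end{equation}
Taking $\alpha=u$ shows that the first component of $u$ is $\sigma$. We allow $\sigma\to\infty$, which is the irregular case.

\subsection{The limit distributions of the estimator and the QLR statistic}

For $t\in\mathbb{R}$ and positive sequences $\eta$ and $\eta_w$, let
\[
\alpha^t\equiv\alpha+tu/\sqrt n,\qquad
\cN\equiv\{\alpha\in\bar\cA:\|\alpha-\alpha_*\|\le\eta,\ \|\alpha-\alpha_*\|_w\le\eta_w\}.
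\]

\begin{assumption}\label{ass:local}
For $\alpha\in\{\hat\alpha,\tilde\alpha\}$ and each fixed $M$: (i) wpa1, $\alpha^t\in\cN$ for all $|t|\le M$; (ii) $n\gamma_K\sup_{|t|\le M}|Pen(\alpha^t)-Pen(\alpha)|=\oP(1)$.
\end{assumption}

Part (ii) follows from CPP's Assumption 8(ii). Their Assumption 8(i) asks that the estimators be interior to $\cN$, and their Lemma F.4 takes this to leave room for all $|t|\le l_n$. An interior point can be arbitrarily close to the boundary, so the room has to be part of the assumption. Part (i) asks for it only for bounded $t$.

\begin{assumption}\label{ass:equi}
For some sequences $\Delta$ and $\Xi$, uniformly over $\alpha\in\cN$:\\
(i) $\max_j|\mathbb{G}_n[g_j(Z,\alpha)-g_j(Z,\alpha_*)]|=\OP(\Delta)$, where $g_j$ runs over the coordinates of $g$;\\
(ii) $|\hat H(\alpha)-\hat H(\alpha_*)-H(\alpha)+H(\alpha_*)|=\OP(\Xi)$.
\end{assumption}

These are CPP's Assumptions 9 and 10. As in their proof, the bound in (i) is two-sided and holds for all coordinates simultaneously.

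\begin{assumption}\label{ass:rates}
For some positive sequence $\delta$:\\
(i) $\sqrt{J/n}+|m(\alpha_*)|+\eta_w=o(\delta)$;\quad
(ii) $n\delta^3(\mho+b_3)^3\to0$;\quad
(iii) $n\delta^2(\mho\eta+\Xi)\to0$;\\
(iv) $n\delta(\sqrt{J/n}\,\Delta+\eta^2)\to0$;\quad
(v) $e_{\min}(A^TA)^{-1}\precsim\sqrt n\,\eta$.
\end{assumption}

Each part is implied by CPP's Assumption 12. We do not need their fourth-moment conditions.

The limit is governed by a centered score and a bias,
\[
\xi_n\equiv\mathbb{G}_n[e^T\psi(Z,\alpha_*)],\qquad
\beta_n\equiv\sqrt n\,G[u]^TH^{-1}m(\alpha_*)+\frac{\sqrt n(\theta_0-\theta_*)}{\sigma}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:pdf}--\ref{ass:rates} hold. Then $\xi_n\Rightarrow N(0,1)$, and:
\begin{enumerate}
\item $\sqrt n(\hat\theta-\theta_0)/\sigma=-(\xi_n+\beta_n)+\oP(1)$. This part uses Assumption \ref{ass:local} only for $\hat\alpha$.
\item If $\beta_n=O(1)$, then $LR_n=(\xi_n+\beta_n)^2+\oP(1)$. If $|\beta_n|\to\infty$, then $LR_n\to\infty$ in probability.
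\end{enumerate}
In particular, whether or not $\sigma$ is bounded, each of the limits
\[
LR_n\Rightarrow\chi^2_1,\qquad \sqrt n(\hat\theta-\theta_0)/\sigma\Rightarrow N(0,1)
\]
holds if and only if $\beta_n\to0$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:thm}.
\end{proof}

The two limits are the conclusions of CPP's Theorems 6.1 and 6.2.

\begin{remark}[Undersmoothing]\label{rem:bias}
CPP's Assumption 11 is
\begin{equation}\label{eq:under}
\sqrt n\,|m(\alpha_*)|/\sigma\to0,\qquad \sqrt n\,|\theta_*-\theta_0|/\sigma\to0 .
\end{equation}
Their Appendix E uses it to discard the two terms of $\beta_n$. The first term is $O(\sqrt n|m(\alpha_*)|)$. No factor $1/\sigma$ is available in this bound, because $u$ is already normalized. So (\ref{eq:under}) gives $\beta_n\to0$ when $\sigma$ is bounded, and it does so for every $\sigma$ once the first denominator is deleted.

Condition (\ref{eq:under}) also suffices as printed if $\alpha_*$ is a stationary point of $Q$ and $\sigma|H(\alpha_0)-H|=O(1)$. To see this, let $\bar\lambda\equiv H(\alpha_0)^{-1}m(\alpha_*)$. Stationarity means $\bar\lambda^TG=0$, so the first entry of $\bar\lambda$ vanishes. The lower block of $H(\alpha_0)$ is $\tau(1-\tau)I$, so $|\bar\lambda|\precsim|m(\alpha_*)|$. Hence
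\[
|G[u]^TH^{-1}m(\alpha_*)|=|G[u]^TH^{-1}(H(\alpha_0)-H)\bar\lambda|\precsim|H(\alpha_0)-H|\,|m(\alpha_*)|=o(n^{-1/2}).\quad\triangle
\]
\end{remark}

In general, neither the printed bias condition nor topological interiority is enough.

\begin{proposition}\label{prop:ex}
There are two designs in which CPP's Assumptions 1--5 and 8--12, the hypotheses of their Theorem 6.1, hold and $LR_n\to\infty$ in probability.
\begin{enumerate}
\item In the first, Assumptions \ref{ass:pdf}--\ref{ass:rates} above also hold, but $|\beta_n|\to\infty$.
\item In the second, $\beta_n\to0$ and only Assumption \ref{ass:local}(i) fails. Both estimators are approximate minimizers that are interior to $\cN$ wpa1.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:ex}.
\end{proof}

\begin{remark}[Comparison with the printed hypotheses]\label{rem:compare}
Apart from the conventions noted above, we depart from the wording of CPP in four places. The condition $\beta_n\to0$ and the margin in Assumption \ref{ass:local}(i) repair the failures in Proposition \ref{prop:ex}. The bounds on $\mathbf{p}_{W|X}$ and $e_{\min}(H)$ are stated outright because we do not see that CPP's Assumption 2 implies them. We do not claim that these two bounds are necessary. CPP's proof relies on all four properties. The rate conditions in their Assumption 12 have not been strengthened. $\triangle$
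\end{remark}

\subsection{Heuristics}

Let $R\equiv\sqrt n\,\delta$, which diverges by Assumption \ref{ass:rates}(i). Define
\[
V(\alpha)\equiv\sqrt n\,E_n[\psi(Z,\alpha)],\qquad \Omega(\alpha)\equiv E_n[\psi(Z,\alpha)\psi(Z,\alpha)^T],
\]
\[
\Psi(\alpha,\lambda)\equiv2\sum_{i=1}^n\big\{s\big(\lambda^T\psi(Z_i,\alpha)/\sqrt n\big)-s(0)\big\}.
\]
A linear change of the multiplier gives $\cC(\alpha)=\sup_\lambda\Psi(\alpha,\lambda)+2n\gamma_KPen(\alpha)$. The first lemma says that, on $\cN$, $V$ is nearly affine and $\Omega$ is nearly the identity.

\begin{lemma}\label{lem:mom}
Let Assumptions \ref{ass:pdf}--\ref{ass:rank}, \ref{ass:equi} and \ref{ass:rates} hold. Uniformly over $\alpha,\bar\alpha\in\cN$:
\begin{enumerate}
\item[(a)] $|\psi(Z,\alpha)|\le F(X)$, for a function $F$ with $n\delta^3E[F^3]\to0$;
\item[(b)] $V(\alpha)=V(\alpha_*)+\sqrt n\,D[\alpha-\alpha_*]+\oP(R^{-1})$, and $|V(\alpha)|=\oP(R)$;
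\item[(c)] $|\Omega(\bar\alpha)-\Omega(\alpha)|=(1+\sqrt n\|\bar\alpha-\alpha\|_w)\,\oP(R^{-2})$, and $|\Omega(\alpha)-I|=\oP(R^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:lem}.
\end{proof}

Thus $\Psi$ resembles $-2\lambda^TV-|\lambda|^2=|V|^2-|V+\lambda|^2$. Passing from $\alpha$ to $\alpha^t$ adds $te$ to $V$. If we also subtract $te$ from $\lambda$, then $V+\lambda$ is unchanged, and the objective increases by $2te^TV+t^2$ whatever $\lambda$ is. By (\ref{eq:riesz}), $e^TV(\alpha)$ is close to
\[
T(\theta)\equiv e^TV(\alpha_*)+\sqrt n(\theta-\theta_*)/\sigma ,
\]
which does not involve $h$. The second lemma makes this precise.

\begin{lemma}\label{lem:shift}
Under the same assumptions, for each fixed $M$,
\[
\sup_\lambda\Psi(\alpha^t,\lambda)-\sup_\lambda\Psi(\alpha,\lambda)=2tT(\theta)+t^2+\oP(1),
\]
uniformly over $\alpha=(\theta,h)$ and $|t|\le M$ such that $\alpha,\alpha^t\in\cN$.
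\end{lemma}

\begin{proof}
See Appendix \ref{app:lem}.
\end{proof}

Along the line through either estimator, the criterion therefore behaves like $T(\theta)^2$ plus a constant. Its minimum is at $T=0$, and imposing $\theta=\theta_0$ costs $T(\theta_0)^2=(\xi_n+\beta_n)^2$.

\section{Conclusion}\label{sec:concl}

The chi-square limit of the penalized sieve GEL ratio comes from the way the objective changes under one joint translation of the parameter and the multiplier. The ratio itself is a difference of two criterion values, so an expansion of such differences is all that is needed. The NPQIV structure enters only through Lemma \ref{lem:mom}. The rest of the argument applies to a scalar parameter in any moment model for which that lemma and Assumption \ref{ass:local} hold.

\appendix

\begin{center}
\huge Appendix
\end{center}

\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

The variable $e^T\psi(Z,\alpha_*)$ has second moment $1$ and mean $O(|m(\alpha_*)|)=o(1)$. By Lemma \ref{lem:mom}(a), its third absolute moment is at most $E[F^3]=o(\sqrt n/R^3)=o(\sqrt n)$. Lyapounov's theorem gives $\xi_n\Rightarrow N(0,1)$.

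Write $\hat T\equiv T(\hat\theta)$ and $T_0\equiv T(\theta_0)=\xi_n+\beta_n$. Let $\alpha\in\{\hat\alpha,\tilde\alpha\}$, and let $t=\OP(1)$ be possibly random. By Assumption \ref{ass:local} and Lemma \ref{lem:shift}, $\alpha^t\in\cA_K$ wpa1 and
\begin{equation}\label{eq:key}
\cC(\alpha^t)-\cC(\alpha)=2tT(\theta)+t^2+\oP(1).
\end{equation}
We apply (\ref{eq:key}) three times.

\medskip
\textsc{Step 1.} Take $\alpha=\hat\alpha$ and $t=-\operatorname{sign}(\hat T)\min\{|\hat T|,1\}$. The left side is at least $-\oP(1)$, because $\hat\alpha$ is a minimizer. The right side is at most $-\min\{\hat T^2,1\}+\oP(1)$. Hence $\hat T=\oP(1)$. Since $\sqrt n(\hat\theta-\theta_0)/\sigma=\hat T-T_0$, part 1 follows.

\medskip
\textsc{Step 2.} Suppose $\beta_n=O(1)$, so that $T_0=\OP(1)$. Take $\alpha=\hat\alpha$ and $t=T_0-\hat T$. The first component of $\hat\alpha^t$ is $\hat\theta+t\sigma/\sqrt n=\theta_0$. Therefore
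\[
LR_n\le\cC(\hat\alpha^t)-\cC(\hat\alpha)+\oP(1)=T_0^2-\hat T^2+\oP(1)=T_0^2+\oP(1).
\]

\textsc{Step 3.} Take $\alpha=\tilde\alpha$. For every $t=\OP(1)$,
\[
LR_n\ge\cC(\tilde\alpha)-\cC(\tilde\alpha^t)+\oP(1)=-2tT_0-t^2+\oP(1).
\]
If $\beta_n=O(1)$, the choice $t=-T_0$ gives $LR_n\ge T_0^2+\oP(1)$, which matches Step 2. If $|\beta_n|\to\infty$, the choice $t=-\operatorname{sign}(T_0)$ gives $LR_n\ge2|T_0|-1+\oP(1)$, which diverges. This proves part 2.

\medskip
Both limits now follow when $\beta_n\to0$. Otherwise $\beta_n$ has a non-zero, possibly infinite, limit along a subsequence, and parts 1 and 2 show that both limits fail along it. $\square$

\section{Proofs of the Lemmas in Section \ref{sec:ADT}}\label{app:lem}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:mom}}]
By Assumption \ref{ass:rank}(i), $|H^{-1/2}|\precsim1$, so bounds for $g$ carry over to $\psi$. Put $B\equiv1+\mho$. For a unit vector $\lambda=(\lambda_1,\lambda_2)\in\mathbb{R}\times\mathbb{R}^J$, put $f\equiv\lambda_2^Tq(X)$. Then $\lambda^Tg=\lambda_1\rho_1+\rho_2f$ and $E[f^2]\le1$. If $\zeta$ is the difference of the $h$-components of two points of $\cN$, the bound on $\mathbf{p}_{W|X}$ gives
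\begin{equation}\label{eq:cond}
E[\zeta(W)^2\mid X]\precsim\|\zeta\|^2_{L^2(Leb)}\precsim\eta^2 .
\end{equation}

\textsc{Part (a).} On $\cN$ we have $|\rho_2|\le1$ and, by Assumption \ref{ass:reg}(iii), $|\rho_1|\precsim B$. Take $F\equiv C(B+|q(X)|)$. Since $b_3\ge b_2=\sqrt J\ge1$, the claim follows from Assumption \ref{ass:rates}(ii).

\medskip
\textsc{Part (b).} The residual $\rho_1$ is linear in $\alpha$. Expanding the conditional cdf of $Y$ and using (\ref{eq:cond}), we get
\[
|\lambda^T\{m(\alpha)-m(\alpha_*)-G[\alpha-\alpha_*]\}|\precsim E[(h-h_*)^2(W)\,|f|]\precsim\eta^2 .
\]
Together with Assumption \ref{ass:equi}(i), this shows that the error in the expansion of $V$ is $\OP(\sqrt J\Delta+\sqrt n\,\eta^2)$. That is $\oP(R^{-1})$ by Assumption \ref{ass:rates}(iv). Next, $E|V(\alpha_*)|^2\precsim J+n|m(\alpha_*)|^2$ and $|D[\alpha-\alpha_*]|\le\eta_w$. So $|V(\alpha)|=\oP(R)$ by Assumption \ref{ass:rates}(i).

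\medskip
\textsc{Part (c).} Write $\bar h-h=a^T\varphi$. When $\lambda_1=0$ we have $\lambda^TH\lambda\le1$, and so
\[
|\lambda_2^TAa|=|\lambda^TH^{1/2}D[\bar\alpha-\alpha]|\le\|\bar\alpha-\alpha\|_w .
\]
Thus $|Aa|\le\|\bar\alpha-\alpha\|_w$. Also $|A|\precsim1$, by the Cauchy--Schwarz inequality and Assumptions \ref{ass:pdf} and \ref{ass:reg}. Assumption \ref{ass:rates}(v) then gives
\[
|a|=|(A^TA)^{-1}A^TAa|\precsim\sqrt n\,\eta\,\|\bar\alpha-\alpha\|_w .
\]
Let $r_j\equiv\rho_j(Z,\bar\alpha)-\rho_j(Z,\alpha)$. Assumption \ref{ass:reg}(ii) gives $\|r_1\|_{L^2(\mathbf{P})}\precsim\eta+|a|$. The bound on $\mathbf{p}_{Y|WX}$ and (\ref{eq:cond}) give $E[|r_2|\mid X]\precsim\eta$. Factoring a difference of squares,
\[
|\lambda^T\{H(\bar\alpha)-H(\alpha)\}\lambda|\precsim E[(|r_1|+|r_2f|)(B+|f|)]\precsim B\eta\,(1+\sqrt n\|\bar\alpha-\alpha\|_w).
\]
Replacing $H(\cdot)$ by $\hat H(\cdot)$ adds $\OP(\Xi)$, by Assumption \ref{ass:equi}(ii). Now $R^2(\mho\eta+\Xi)\to0$ and $(R^2\eta)^2=(n\delta^3)(n\delta\eta^2)\to0$, by Assumption \ref{ass:rates}(ii)--(iv). So $B\eta+\Xi=o(R^{-2})$, which proves the first claim.

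Since $\sqrt n\,\eta_w=o(R)$, the first claim gives $|\Omega(\alpha)-\Omega(\alpha_*)|=\oP(R^{-1})$. Finally, split the average $\Omega(\alpha_*)$ according to whether $F\le1/\delta$. Bound the first piece by its variance in the Frobenius norm, and the second by its mean. By part (a),
\[
E|\Omega(\alpha_*)-I|\le\Big(\frac{E[F^3]}{n\delta}\Big)^{1/2}+2\delta E[F^3]=o(R^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:shift}}]
All remainders below are uniform. For $\alpha\in\cN$ and $|\lambda|\le3R$, let $x_i\equiv\lambda^T\psi(Z_i,\alpha)/\sqrt n$. By Lemma \ref{lem:mom}(a),
\[
\textstyle\sum_i|x_i|^3\le27\,\delta^3\sum_iF(X_i)^3=\oP(1).
\]
Hence wpa1 every $x_i$ lies in $\mathcal{S}$, where $s(x)-s(0)=-x-x^2/2+O(|x|^3)$. Summing over $i$,
\begin{equation}\label{eq:taylor}
\Psi(\alpha,\lambda)=-2\lambda^TV(\alpha)-\lambda^T\Omega(\alpha)\lambda+\oP(1).
\end{equation}
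On the sphere $|\lambda|=R$, the right side is $-R^2+\oP(R^2)$, by Lemma \ref{lem:mom}(b,c). The function $\Psi(\alpha,\cdot)$ is concave and vanishes at $0$. So wpa1, for every $\alpha\in\cN$, it is negative outside the ball $\{|\lambda|\le R\}$, and its supremum may be taken over any set containing that ball.

Now let $\alpha,\alpha^t\in\cN$, $|t|\le M\le R$ and $|\lambda|\le2R$. By Lemma \ref{lem:mom}(b,c),
\[
V(\alpha^t)=V(\alpha)+te+\oP(R^{-1}),\qquad \Omega(\alpha^t)=\Omega(\alpha)+\oP(R^{-2}).
\]
Substituting these into (\ref{eq:taylor}) gives
\begin{align*}
\Psi(\alpha^t,\lambda-te)-\Psi(\alpha,\lambda)
&=2t\,e^TV(\alpha)+t^2+t(2\lambda-te)^T\{\Omega(\alpha)-I\}e+\oP(1)\\
&=2tT(\theta)+t^2+\oP(1).
\end{align*}
The second line uses Lemma \ref{lem:mom}(b) with (\ref{eq:riesz}), and $|\Omega(\alpha)-I|=\oP(R^{-1})$. Both $\{|\lambda|\le2R\}$ and its translate by $-te$ contain $\{|\lambda|\le R\}$. Taking suprema over $|\lambda|\le2R$ therefore proves the lemma.
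\end{proof}

\section{Proof of Proposition \ref{prop:ex}}\label{app:ex}

We use one standard maximal inequality. For a pointwise measurable VC-subgraph class with index $d$ and envelope $\Phi$, $E\sup_f|\mathbb{G}_n[f]|\precsim\sqrt d\,\|\Phi\|_{L^2(\mathbf{P})}$ \citep[Theorems 2.6.7 and 2.14.1]{VW}. In the designs below, each coordinate of $g(\cdot,\alpha)$, and of $g(\cdot,\alpha)-g(\cdot,\alpha_*)$, ranges over such a class with $d\precsim K$.

\medskip
\textsc{Step 1: the first design.} Let $W\in[0,\pi]$ have density $\mathbf{p}_W(w)=\frac12\sin w$, and let $\mu\equiv\mathbf{p}_W$. Then $U\equiv(1-\cos W)/2$ is uniform on $[0,1]$. Let $c_0\equiv1$, let $c_k(x)\equiv\sqrt2\cos(k\pi x)$ for $k\ge1$, and define $f_k$ by $f_k(W)=c_k(U)$. Since $\mu(W)\mathbf{p}_W(W)=U(1-U)$, integration by parts gives
\[
\ell_k\equiv E[\mu(W)f_k'(W)]=\int_0^1(2x-1)c_k(x)\,dx=-\frac{4\sqrt2}{(k\pi)^2}\,1\{k\text{ odd}\}\quad(k\ge1),\qquad \ell_0=0 .
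\]
Set $(\omega_0,d_0)\equiv(1,0)$ and, for $k\ge1$,
\[
(\omega_k,d_k)\equiv
\begin{cases}
(k^{-20}/4,\ 0)&\text{if }k=1\bmod4,\\
(k^{-3}/4,\ \epsilon k^9\,2^{-k/8})&\text{if }k=3\bmod4,\\
(k^{-3}/4,\ \epsilon k^{-3})&\text{if $k$ is even},
\end{cases}
\]
where $\epsilon>0$ is so small that $\sqrt2\sum_kd_k\le1/10$. Give $(U,X)$ the density $\sum_k\omega_kc_k(u)c_k(x)$ on $[0,1]^2$. This density is positive and continuously differentiable, and its marginals are uniform.

Let $h_0\equiv\sum_kd_kf_k$, $\tau\equiv1/3$ and $Y\equiv h_0(W)+\varepsilon$. The error $\varepsilon$ is independent of $(W,X)$ and has $\mathbf{P}(\varepsilon\le0)=\tau$. Its density is smooth and positive, has a bounded derivative, and equals $1$ on $[-1/4,1/4]$.

Take $\Theta\equiv[-1,1]$, $\mathcal{H}\equiv\{h\in\mathbb{H}:\sup|h|\le1/8\}$, $\|h\|\equiv\|h\|_{L^2(Leb)}$, and $s(x)\equiv-x-x^2/2$ on $\mathbb{R}$. Let
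\[
K\equiv4\lceil\log_2n\rceil+3,\qquad \gamma_K\equiv2^{-K/4}\asymp n^{-1},\qquad l_n\equiv\log\log n,
\]
\[
q\equiv(c_0,\dots,c_K)^T,\qquad \mathcal{H}_K\equiv\mathcal{H}\cap\operatorname{span}\{f_0,\dots,f_{K-1}\}.
\]
The basis $\varphi$ is obtained by orthonormalizing the $f_k$ in the norm $(E[h(W)^2+h'(W)^2])^{1/2}$. The penalty is $Pen(\alpha)\equiv|\theta|+\sup|h|+\sup|h'|$.\footnote{Like every penalty that dominates $\sup|\mu h'|$, this one is infinite at some points of $\mathbb{H}$. It is finite at $\alpha_0$ and on the sieves.}

For $h=\sum_ka_kf_k\in\mathcal{H}$ we have $E[\rho_2\mid W,X]=(h-h_0)(W)$. Hence
\begin{equation}\label{eq:linear}
E[\rho_2(Z,\alpha)\mid X]=\sum_k\omega_k(a_k-d_k)c_k(X).
\end{equation}
So $\alpha_0$ is identified, and $m$ is affine on $\cA_K$. The point $\alpha_0$ is interior in the Sobolev norm. The sieves are dense by Fej\'er's theorem, and $Pen$ has compact sublevel sets by the Arzel\`a--Ascoli theorem. Since $1/\mu\notin L^2(Leb)$, $Var(\mu h')$ vanishes only for constant $h\in\mathbb{H}$. The conditions on the densities hold by construction. This verifies CPP's Assumptions 1--3 and our Assumptions \ref{ass:pdf}--\ref{ass:reg}.

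\medskip
\textsc{Step 2: the bias.} The matrix $H(\alpha_0)$ is diagonal. By (\ref{eq:linear}), the unique minimizer of $Q$ over $\cA_K$ is
\[
h_*=\sum_{k<K}d_kf_k,\qquad \theta_*=\sum_{k<K}d_k\ell_k .
\]
We take $\Pi_K\alpha_0$ to be this point. It then lies in $\bar\cA$, and CPP's Assumption 5 holds. Index the coordinates of $g$ by $\theta,0,\dots,K$. The only non-zero coordinate of $m(\alpha_*)$ is the last one, which equals $-\omega_Kd_K$. Consequently
\[
\sqrt n\,|m(\alpha_*)|\asymp K^6,\qquad \sqrt n\,|\theta_*-\theta_0|\asymp K^7,\qquad l_n\precsim\mho\precsim l_nK^{12}.
\]
Since $h_*\to h_0$ in $C^1$, the residuals at $\alpha_*$ are bounded, and the criterion stated after Assumption \ref{ass:rank} applies. So all eigenvalues of $H$ are of order one. The matrix $A$ has full rank because every $\omega_k$ is positive.

Let $\lambda\equiv H^{-1}G[v]$. Then $\lambda^TG[\alpha]=\theta$ on the span of $\cA_K$, and $\sigma^2=\lambda^TH\lambda\asymp|\lambda|^2$. Taking $\alpha=(1,0)$ and $\alpha=(0,f_k)$ gives
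\[
\lambda_\theta=1,\qquad \lambda_k=\ell_k/\omega_k\le0\quad(k<K).
\]
For $k<K$, $|\lambda_k|$ is of order $k^{18}$ if $k=1\bmod4$, is of order $k$ if $k=3\bmod4$, and is zero if $k$ is even.

It remains to find $\lambda_K$. The last coordinate of $H\lambda=G[v]$ is zero by (\ref{eq:linear}), so
\[
H_{KK}\lambda_K=-H_{K\theta}-\sum_{k<K}H_{Kk}\lambda_k .
\]
We have $\rho_2^2=\tau(1-\tau)+(1-2\tau)\rho_2$ and, for odd $k<K$, $c_Kc_k=(c_{K+k}+c_{K-k})/\sqrt2$. For such $k$, (\ref{eq:linear}) therefore gives
\[
-H_{Kk}=(1-2\tau)\,\omega_{K+k}d_{K+k}/\sqrt2\asymp K^{-6}.
\]
The terms of the sum all have the same sign. It follows that $|\lambda_K|\asymp K^{13}$ and $\sigma\asymp K^{37/2}$. Thus CPP's Assumption 11, which is (\ref{eq:under}), holds. However,
\[
|\beta_n|=\frac{\sqrt n\,|\lambda^Tm(\alpha_*)+\theta_0-\theta_*|}{\sigma}\asymp\frac{K^{13}K^6}{K^{37/2}}=K^{1/2}\to\infty .
\]

\textsc{Step 3: localization and rates.} Bernstein's inequality for trigonometric polynomials gives $|g|\precsim K$ on $\cA_K$. Using the maximal inequality and the quadratic form of $s$, we obtain
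\begin{equation}\label{eq:global}
\sup_{\alpha\in\cA_K}|\mathbb{G}_n[g(Z,\alpha)]|=\OP(K^{3/2}),\qquad \cC(\alpha)\succsim nK^{-2}|E_n[g(Z,\alpha)]|^2\ \text{ on }\cA_K .
\end{equation}
At the non-random points $\alpha_*$ and $(\theta_0,h_*)$, the eigenvalues of $\hat H$ are bounded away from zero wpa1. At these two points,
\begin{equation}\label{eq:upper}
\cC(\alpha)=\OP(K+n|m(\alpha)|^2)=\OP(K^{14}).
\end{equation}
The point $(\theta_0,h_*)$ is feasible for both estimators. By (\ref{eq:global}) and (\ref{eq:upper}), both satisfy $\sqrt n|m(\alpha)|=\OP(K^8)$. Since $m$ is affine, both satisfy $\sqrt n\|\alpha-\alpha_*\|_w=\OP(K^8)$.

On the span of $\cA_K$, the norms $\|\cdot\|$, $\|\cdot\|_w$ and $Pen$, and the Euclidean norm of the coefficients, agree up to powers of $K$. Every power of $K$ is $n^{o(1)}$. Moreover $\sup|h_*|\le1/10$ and $Pen(\alpha_*)=o(\mho)$. So, with $\eta\equiv\eta_w\equiv n^{-0.49}$, both CPP's Assumption 8 and our Assumption \ref{ass:local} hold.

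Let $\delta\equiv n^{-0.48}$. On $\cN$, the difference $g(Z,\alpha)-g(Z,\alpha_*)$ has an envelope
\[
\Phi=n^{o(1)}\big(\eta+1\{|Y-h_*(W)|\le\delta\}\big),\qquad\text{with }E[\Phi]+E[\Phi^2]\le n^{o(1)}\delta .
\]
The maximal inequality gives Assumption \ref{ass:equi}(i) with $\Delta\equiv n^{-1/5}$. The left side of Assumption \ref{ass:equi}(ii) is at most $CK(E_n+E)[\Phi]$, so we may take $\Xi\equiv n^{-2/5}$. This verifies CPP's Assumptions 9 and 10.

The quantities $J$, $\mho$, $b_r$, $\sup|\mu h_*'|$, $\sqrt n|m(\alpha_*)|$ and $e_{\min}(A^TA)^{-1}$ are all at most $n^{o(1)}$. Up to such factors, the rate conditions in CPP's Assumptions 4 and 12, and in our Assumption \ref{ass:rates}, require that
\[
n\delta^3,\qquad n\delta^2(n^{-1/2}+\eta+\Xi),\qquad n\delta(n^{-1/2}\Delta+\eta^2),\qquad \eta_w/\delta,\qquad n^{-1/2}/\eta
\]
tend to zero. Each does so at a polynomial rate. Theorem \ref{thm:main} now gives $LR_n\to\infty$, which proves part 1.

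\medskip
\textsc{Step 4: the second design.} Drop the instrument $c_K$, and add to $\mathcal{H}_K$ the constraints $|a_k-d_k|\le2^{-K}$ for $K^{1/10}<k<K$. The sieves remain closed, convex and dense, and their spans are unchanged. So are $\alpha_*$, $\lambda_\theta$ and $\lambda_0,\dots,\lambda_{K-1}$. Now $m(\alpha_*)=0$ and $\sigma\asymp K^{37/2}$, so (\ref{eq:under}) holds and $\beta_n\to0$. Step 3 applies as before, except that the estimators may lie on the boundary of $\cA_K$.

Move the $h$-component of each estimator a fraction $1/n$ of the way toward $h_*$. Both are then interior to $\cN$ wpa1. On $\cN$ we have $\cC=V^T\Omega^{-1}V+2n\gamma_KPen$ wpa1. By Lemma \ref{lem:mom}, the move changes $\cC$ by $\oP(1)$, so both remain approximate minimizers. All of CPP's hypotheses therefore hold.

For every $\alpha=(\theta_0,h)\in\cA_K$ we have $\theta_0-\theta_*=\lambda^Tm(\alpha)$. The coordinates $k>K^{1/10}$ contribute $O(2^{-K})$ to this sum, and the others contribute $O(K^2|m(\alpha)|)$. Hence $\sqrt n|m(\alpha)|\succsim K^5$. By (\ref{eq:global}), the restricted infimum of $\cC$ is at least of order $K^8$ wpa1. By the first bound in (\ref{eq:upper}), $\cC(\alpha_*)=\OP(K)$. Thus $LR_n\to\infty$, which proves part 2. $\square$

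\end{document}
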